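\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CA}{\mathcal{C}_{\mathcal{A}}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\zzc}{\mathcal{Z}^{\mathcal{C}}}
\newcommand{\zzca}{\mathcal{Z}^{\mathcal{C}}_{\mathcal{A}}}
\newcommand{\zrt}[1]{\mathcal{Z}^{\mathrm{RT},#1}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Bord}{\widehat{\operatorname{Bord}}{}^{\mathrm{rib}}_3}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\chis}{\chi_{\mathrm{sym}}}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
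\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{property}[definition]{Property}
\newtheorem{construction}[definition]{Construction}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\begin{document}

\title{A local proof that Reshetikhin--Turaev TQFTs close under
generalised orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carqueville, Mulevi\v{c}ius, Runkel, Schaumann and Scherl proved that the
orbifold of a Reshetikhin--Turaev TQFT by a simple orbifold datum $\A$ is the
Reshetikhin--Turaev TQFT of the associated modular fusion category $\CA$. We
give a shorter proof, valid in every characteristic, in which the orbifold
theory is examined only on a ball, on spheres and on a solid torus.
\end{abstract}

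\tableofcontents

\section{Introduction and summary}

Let $\CC$ be a modular fusion category over an algebraically closed field
$\Bbbk$. Its Reshetikhin--Turaev theory $\zrt{\CC}$ extends to a TQFT $\zzc$
with line and surface defects \cite{CRS2}. An orbifold datum $\A$ in $\CC$ is a
choice of defect labels with which one can run a state sum inside $\zzc$
\cite{CRS1,CRS3}. The Wilson lines of the resulting theory form a ribbon
category $\CA$, which is modular if $\A$ is simple \cite{MR}, and the state sum
extends to a TQFT $\zzca$ on bordisms with $\CA$-coloured ribbon graphs
\cite{CMRSS1}. Our subject is the main result of \cite{CMRSS2}, stated in full as
Theorem~\ref{thm:main} below.

\bigskip
\noindent\textbf{Theorem. }
For every simple orbifold datum $\A$ in $\CC$ there is exactly one monoidal
natural isomorphism $\zrt{\CA}\cong\zzca$.
\bigskip

The proof in \cite{CMRSS2} is global. It builds a skeleton from a projection of
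an arbitrary surgery link, and evaluates it using the braiding of the so-called
pipe objects. It then matches the Kirby colours of $\CC$ and $\CA$ by means of
two adjunctions and a trace formula. Finally, to reach positive characteristic,
it computes a spanning set for the state space of $\zzca$ in every genus.

None of these computations is needed. We show in Section~\ref{sec:criterion}
that a graph TQFT is determined by its value on $S^3$ once it has three local
properties: it obeys the skein relations, its state space on $S^2$ is a line,
and the solid torus glued in by a surgery is \emph{some} linear combination of
solid tori with coloured cores. Modularity then fixes the coefficients and the
anomaly. Applying the same relations to a cylinder $\Sigma\times[0,1]$ takes
care of all state spaces at once. In Section~\ref{sec:proof} we check the three
properties for $\zzca$. Only the last one requires a construction: we thicken a
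single curve to a tube of defects, recognise the tube as an object of $\CA$, and
do one surgery inside it. The axioms for this object all follow from one
application of the independence of the choice of skeleton.

\medskip

The results we quote are the Lickorish--Wallace theorem and the facts collected
in Section~\ref{sec:background}, which belong to the construction of the two
TQFTs being compared. We adopt the definitions and normalisations of
\cite{CMRSS2}, but use none of its lemmas, properties or examples.

Several of the ideas have a history. Surgery inside a tube of defects comes from
\cite[Sect.\,4.1\,\&\,4.2]{CMRSS2}, and our tube objects are a variant of the pipe
objects of \cite[Sect.\,3.3]{MR}. For $\CC=\mathrm{vect}$, the reduction of
closed invariants to one vector in the state space of the torus is due to Turaev
and Virelizier \cite{TV1,TV2} and to Balsam \cite{Ba}. Surgery relations were
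used to construct TQFTs in \cite{BHMV,Sa}, and the arguments of
Section~\ref{sec:criterion} are in that tradition. Their last step is the usual
uniqueness argument for non-degenerate TQFTs, cf.\ \cite[Sect.\,III.3]{Tu} and
\cite[Lem.\,17.2]{TV2}. What we add is the observation that the weak conditions
above suffice, and their direct verification for orbifolds. The classification
of once-extended TQFTs (see \cite{Lim} and the references there) would require
extending $\zzca$ to circles first, and plays no role here.

\section{Background}
\label{sec:background}

We fix notation for graph TQFTs (Section~\ref{subsec:graph}), for the defect TQFT
$\zzc$ (Section~\ref{subsec:defect}) and for its orbifolds
(Section~\ref{subsec:orbifold}). The characteristic of $\Bbbk$ is arbitrary.

\subsection{Reshetikhin--Turaev graph TQFT}
\label{subsec:graph}

Let $\DD$ be a modular fusion category. Its simple objects $i\in\Irr_\DD$ have
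dimensions $d_i\neq0$ and twists $\theta_i$, and the matrix $(s_{ij})$ of Hopf
link invariants is invertible. We write $F_\DD$ for the functor which evaluates
$\DD$-coloured ribbon graphs in a box.

Objects of $\Bord(\DD)$ are surfaces $\Sigma$ with coloured punctures and a
Lagrangian in $H_1(\Sigma,\mathbb R)$. Morphisms are pairs $(M,n)$ of a bordism
with a coloured ribbon graph and an integer; we write $M$ for $(M,0)$. Under
composition the integers add, up to the Maslov index of three Lagrangians of the
gluing surface: its own, and those induced from the two sides
\cite[Ch.\,IV]{Tu}. This index does not see graphs or defects. It vanishes if two
of the Lagrangians coincide, and is $\pm1$ for three distinct lines in a plane.

A \textsl{graph TQFT} is a symmetric monoidal functor
$\zz\colon\Bord(\DD)\lra\mathrm{vect}$. We identify $\zz(\varnothing)$ with
$\Bbbk$. Raising $n$ by one multiplies $\zz(M,n)$ by the non-zero scalar
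$\delta_\zz:=\zz(\varnothing,1)$. We say that $\zz$ \textsl{obeys the skein
relations} if $\zz(M,n)$ is a linear function of $F_\DD(\Gamma)$ whenever the part
$\Gamma$ of the graph inside an embedded box is varied.

Let $\TT$ be the boundary of the solid torus $V=S^1\times D^2$, with meridian
$m$, longitude $\ell=S^1\times\{\mathrm{pt}\}$, and Lagrangian spanned by $m$. We
use the bordisms
\begin{equation}
 V_X,\; V'\colon\varnothing\lra\TT\,.
\end{equation}
Here $V_X$ is $V$ with its core framed by $\ell$ and coloured by $X\in\DD$, and
$V'$ is the solid torus, without a graph, in which $\ell$ bounds a disc.

\begin{property}[{\cite[Ch.\,IV]{Tu}}]
\label{prop:RT}
The graph TQFT $\zrt{\DD}$ for a square root $\mathscr D_\DD$ of $\dim\DD$ obeys
the skein relations and takes the value $\mathscr D_\DD^{-1}$ on $S^3$. Its state
space on a punctured sphere is the corresponding morphism space of $\DD$, and so
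is one-dimensional on $S^2$. The vectors assigned to $V_i$, $i\in\Irr_\DD$, form
a basis of its state space on $\TT$.
\end{property}

\subsection{Defect TQFT and Euler weights}
\label{subsec:defect}

Let $A$ be a $\Delta$-separable symmetric Frobenius algebra in $\CC$. We consider
stratified bordisms whose 2-strata (\textsl{sheets}) are labelled by $A$, whose
1-strata are labelled by objects with one $A$-action for each adjacent sheet, and
whose 0-strata are labelled by intertwiners. To compute $\zzc$, one replaces each
sheet by a trivalent network of $A$-ribbons that cuts it into discs, and applies
$\zrt{\CC}$. The choice of this \textsl{ribbonisation} does not matter
\cite{CRS2}. A strip between two parallel lines contributes the projector onto
their relative tensor product over $A$. The state space of the link of a
0-stratum is the space of intertwiners that can label it, and $f$ corresponds to
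the cone with apex labelled $f$ \cite[Sect.\,3.1]{CRS3}.

Fix an invertible bimodule map $\psi\in\End_{AA}(A)$ and $\phi\in\Bbbk^\times$.
For a stratum $F$ of $M$ put $\chis(F)=2\chi(F)-\chi(F\cap\partial M)$. We write
\begin{equation}
 \langle M\rangle
\end{equation}
for the value of $\zzc$ after inserting the \textsl{weights} $\psi^{\chis(F)}$ on
each 2-stratum $F$ and $\phi^{\chis(U)}$ in each 3-stratum $U$. As $\chis$ is
additive under gluing along closed surfaces, $\langle-\rangle$ is again a
functor. As weights are invertible, $f\longmapsto\langle\text{cone labelled
}f\rangle$ is still a bijection onto the state space of the link.

\subsection{Orbifold graph TQFT}
\label{subsec:orbifold}

An \textsl{(admissible) skeleton} $S$ of $M$ is a stratification whose 3-strata
are open balls, or half-balls if they meet $\partial M$. Locally it is a plane,
three half-planes meeting in an \textsl{edge}, or the cone over the 1-skeleton of
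a tetrahedron (a \textsl{vertex}). It comes with a \textsl{local order}, that is,
compatible total orders on the germs of 3-strata at all points
\cite[Sect.\,2.2]{CMRSS1}. The local order orients all strata. At an edge, the
sheet between the first and the last germ has number $0$, and the other two have
numbers $1$ and $2$.

An orbifold datum $\A=(A,T,\alpha,\overline\alpha,\psi,\phi)$ labels sheets by
$A$, edges by the $A$-$A\otimes A$-bimodule $T$, and vertices by $\alpha$ or
$\overline\alpha$. Its axioms will enter only through the two theorems below.

A curve in $S$ is \textsl{positive} if it avoids the vertices, and crosses edges
transversally between sheet $0$ and a sheet $i\in\{1,2\}$. It is framed by the
sheets it runs in. There are four models for a crossing, according to $i$ and the
direction of the curve. An object of $\CA$ is an $A$-$A$-bimodule $X$ together
with labels
\begin{equation}
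 \tau_i\colon X\otimes_0T\lra T\otimes_iX\,,\qquad
 \overline{\tau_i}\colon T\otimes_iX\lra X\otimes_0T
\end{equation}
for these models, subject to the conditions (T1)--(T7) of \cite{MR}. In their
geometric form (\cite[Sect.\,4.2\,\&\,App.\,B]{CMRSS1}, reproduced in
\cite[App.\,A]{CMRSS2}), each of these conditions reads
\begin{equation}
\label{eq:T}
 \langle S,K_1\rangle=\langle S,K_2\rangle\,.
\end{equation}
Here $S$ is the model of a vertex or of an edge in a ball. The $K_j$ are
$X$-labelled positive arcs which agree near the boundary and are isotopic as
framed arcs: one passes the vertex on either side, or cancels two crossings.

Morphisms in $\CA$ are bimodule maps that commute with the $\tau_i$. The tensor
product is $\otimes_A$. The unit is $A$, whose crossings are the canonical
isomorphisms $A\otimes_0T\cong T\cong T\otimes_iA$ composed with actions of
powers of $\psi$. The datum $\A$ is \textsl{simple} if $\End_{\CA}(A)=\Bbbk$.

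To describe the remaining structure, let $\Gamma$ be a diagram on a square sheet
that divides a ball into halves. Define a bimodule map $\beta(\Gamma)$ by
\begin{equation}
\label{eq:beta}
 \langle\Gamma\rangle=\phi^2\,\psi_{\mathrm l}\,\psi_{\mathrm r}\,\beta(\Gamma)\,,
\end{equation}
where $\psi_{\mathrm l},\psi_{\mathrm r}$ denote $\psi$ acting from the far left
and the far right. The duality morphisms of $\CA$ are $\beta$ of cups and caps.
The braiding and its inverse are $\beta$ of one strand passing the other on a
bubble attached to the sheet. The weights at coupons are normalised so that
$\beta(\text{coupon labelled }f)=f$; in detail, the boundary of a coupon counts
as boundary in $\chis$, and one factor $\psi$ is added on its left and on its
right. See \cite[Sect.\,4.2\,\&\,App.\,B]{CMRSS1}.

\begin{theorem}[{\cite[Thm.\,3.17]{MR}}]
\label{thm:MR}
If $\A$ is simple, then $\CA$ is a modular fusion category,
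$\tr_\CC\psi^4\neq0$, and
\begin{equation}
\label{eq:root}
 \mathscr D_{\CA}:=\frac{\mathscr D_\CC}{\phi^4\,\tr_\CC\psi^4}
\end{equation}
is a square root of $\dim\CA$. (Our $\phi^2$ is called $\phi$ in \cite{MR}.)
\end{theorem}

A \textsl{ribbon diagram} for a morphism in $\Bord(\CA)$ is a skeleton together
with an isotopic copy of the ribbon graph drawn in it, with positive strands and
with coupons inside sheets.

\begin{theorem}[{\cite[Cor.\,4.13]{CMRSS1}}]
\label{thm:indep}
Two ribbon diagrams for the same morphism which agree on the boundary have the
same value under $\langle-\rangle$. In particular this applies to two skeleta of
a bordism without a graph.
\end{theorem}

Ribbon diagrams exist, and the graph TQFT $\zzca$ is defined from them
\cite[Sect.\,4.3]{CMRSS1}. If a diagram for $\Sigma\times[0,1]$ induces the same
stratification $G$ on both ends, its value is an idempotent $\Psi_G$, and
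$\zzca(\Sigma)\cong\im\Psi_G$. On a bordism, $\zzca$ is the map between these
images given by any ribbon diagram.

\section{A local criterion}
\label{sec:criterion}

In this section $\DD$ is any modular fusion category, and no defects occur.

\begin{proposition}
\label{prop:criterion}
Fix $\kappa\in\Bbbk^\times$. Between any two graph TQFTs on $\Bord(\DD)$ with the
following properties there is exactly one monoidal natural isomorphism:
\begin{enumerate}[label=(L\arabic*),leftmargin=3em]
\item\label{L1} $\zz$ obeys the skein relations;
\item\label{L2} $\dim\zz(S^2)\leqslant1$ and $\zz(S^3)=\kappa$;
\item\label{L3} $\zz(V')=\sum_{i\in\Irr_\DD}a_i\,\zz(V_i)$ for some $a_i\in\Bbbk$.
\end{enumerate}
\end{proposition}

We first show that all such theories obey the same local relations. Let
$B\colon\varnothing\lra S^2$ and $\overline B\colon S^2\lra\varnothing$ be balls,
and let $S^2_j$ be the sphere with one puncture coloured by $j\in\Irr_\DD$.

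\begin{lemma}
\label{lem:relations}
Suppose that $\zz$ satisfies \ref{L1}--\ref{L3}. Then
\begin{enumerate}[i)]
\item $\zz(\id_{S^2})=\kappa^{-1}\zz(B\circ\overline B)$, and $\zz(S^2_j)=0$ for
$j\neq\one$;
\item the scalars $a_i$ and $\delta_\zz$ depend only on $\DD$ and $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Since $\zz(\overline B)\zz(B)=\kappa\neq0$, the space $\zz(S^2)$ is a line and
the first identity holds. In $S^2_j\times[0,1]$, encircle the strand by an
$i$-coloured loop. By \ref{L1} this multiplies the identity of $\zz(S^2_j)$ by
$s_{ij}/d_j$. The loop can also be shrunk over the other side of the sphere,
which gives the factor $d_i=s_{i\one}$. For $j\neq\one$ these factors differ for
some $i$, because $s$ is invertible. Hence $\zz(S^2_j)=0$.

ii) Let $E_f\colon\TT\lra\varnothing$ be the exterior of an unknot with framing
$f\in\{0,1\}$. Then $E_f\circ V_i$ is $S^3$ with this unknot coloured by $i$, and
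with integer $0$. The Maslov index in $E_f\circ V'$ is that of the lines spanned
by $\ell$, $m$ and $\ell-fm$. So $E_0\circ V'=(S^2\times S^1,0)$ and
$E_1\circ V'=(S^3,\epsilon)$, for a sign $\epsilon$ independent of $\zz$.

Put a $j$-coloured meridian of the unknot into $E_0$. In $E_0\circ V'$ it becomes
$\{\mathrm{pt}\}\times S^1$, so $\zz$ returns the trace of the identity of
$\zz(S^2_j)$. This is $0$ for $j\neq\one$. For $j=\one$ we may erase the meridian,
and get $\dim\zz(S^2)=1$. Composing \ref{L3} with this bordism, and then with
$E_1$, gives
\begin{equation}
 \delta_{j,\one}=\kappa\sum_ia_i\,s_{ij}\,,\qquad
 \delta_\zz^{\,\epsilon}\,\kappa=\kappa\sum_ia_i\,\theta_i\,d_i\,.
\end{equation}
As $s$ is invertible, the first family of equations determines the $a_i$. The
last equation then determines $\delta_\zz$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $\zz,\zz'$ be two such theories. For formal linear combinations of parallel
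morphisms write $x\sim y$ if both $\zz(x)=\zz(y)$ and $\zz'(x)=\zz'(y)$. This
relation is compatible with composition and disjoint union. By
Lemma~\ref{lem:relations}, the skein relations, the relations on spheres, the
relation $V'\sim\sum a_iV_i$ and changes of the integer $n$ all hold for $\sim$.

Let $L$ be a framed link in a bordism $M$, disjoint from its graph. Identify a
neighbourhood of each component with $V'$ in such a way that $m$ is the framing
curve. Replacing $V'$ by $V_i$ performs surgery on that component. Therefore:
\begin{quote}
$(*)$\quad $M$ is equivalent to a linear combination of ribbon graphs in the
manifold obtained from $M$ by surgery on $L$.
\end{quote}

\emph{Closed manifolds.} Every closed connected oriented 3-manifold can be turned
into $S^3$ by surgery on a framed link \cite{Li,Wa}, which we may take to be
disjoint from the graph. By $(*)$, \ref{L1} and \ref{L2}, every closed bordism is
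thus equivalent to a multiple of the empty one. So $\zz$ and $\zz'$ agree on
closed bordisms.

\emph{Cylinders.} Let $\Sigma$ be any object. On each component, of genus $g$
say, choose $g$ disjoint simple closed curves with connected complement which
avoid the punctures. Place them in $\Sigma\times\{\frac12\}\subset
\Sigma\times[0,1]$, framed by the surface, and apply $(*)$. After surgery, the two
parallel copies of each curve in the middle surface bound disjoint meridian
discs. Compressing along these discs turns the middle surface into a union of
spheres which separates the incoming from the outgoing boundary.

By \ref{L1} and semisimplicity, the strands through each sphere can be fused into
a sum of single simple strands. By Lemma~\ref{lem:relations}\,i), only the terms
in which all these strands are coloured by $\one$ survive. In those terms we
erase the strands and replace each $\id_{S^2}$ by $\kappa^{-1}B\circ\overline B$.
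The result is a finite sum
\begin{equation}
\label{eq:factor}
 \id_\Sigma\sim\sum_rc_r\,h_r\circ g_r\,,\qquad
 c_r\in\Bbbk\,,\quad g_r\colon\Sigma\lra\varnothing\,,\quad
 h_r\colon\varnothing\lra\Sigma\,.
\end{equation}

\emph{The isomorphism.} By \eqref{eq:factor}, the vectors $\zz(h)$ with
$h\colon\varnothing\lra\Sigma$ span $\zz(\Sigma)$, and likewise for $\zz'$. Set
$\eta_\Sigma=\sum_rc_r\,\zz'(h_r)\zz(g_r)$. Since each $g_r\circ h$ is closed,
\begin{equation}
\label{eq:eta}
 \eta_\Sigma\,\zz(h)=\sum_rc_r\,\zz'(h_r)\,\zz'(g_r\circ h)=\zz'(h)\,.
\end{equation}
Applying this to $M\circ h$ and to $h\sqcup h'$ shows that $\eta$ is natural and
monoidal. Exchanging $\zz$ and $\zz'$ produces its inverse. Every monoidal
natural transformation sends $\zz(h)$ to $\zz'(h)$, so $\eta$ is the only one.
\end{proof}

\section{Proof of isomorphism}
\label{sec:proof}

From now on $\A$ is a simple orbifold datum in $\CC$.

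\begin{theorem}
\label{thm:main}
Let $\zzca$ be the orbifold graph TQFT for the square root $\mathscr D_\CC$, and
let $\zrt{\CA}$ be the Reshetikhin--Turaev graph TQFT for the square root
$\mathscr D_{\CA}$ in \eqref{eq:root}. Then there is exactly one monoidal natural
isomorphism $\zrt{\CA}\cong\zzca$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:criterion} with $\DD=\CA$ and
$\kappa=\mathscr D_{\CA}^{-1}$. The theory $\zrt{\CA}$ satisfies
\ref{L1}--\ref{L3} by Property~\ref{prop:RT}. For $\zzca$, these conditions are
Lemmas~\ref{lem:skein}, \ref{lem:sphere} and \ref{lem:torus} below.
\end{proof}

\subsection{Boxes and spheres}

\begin{lemma}
\label{lem:skein}
The graph TQFT $\zzca$ obeys the skein relations.
\end{lemma}

\begin{proof}
Choose a ribbon diagram for the bordism in which the box is replaced by a coupon.
If we draw a projection of $\Gamma$ in place of this coupon, with a bubble at each
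crossing, we obtain a ribbon diagram for the original graph. Its value is linear
in $\beta(\Gamma)$, so it suffices to show that $\beta(\Gamma)=F_{\CA}(\Gamma)$.

For straight strands, coupons, cups, caps and crossings this holds by definition.
Without weights, gluing squares vertically or horizontally corresponds to $\circ$
or $\otimes_A$. Under such a gluing $\chis$ is additive, except that each end
point of the common side lowers it by one for the 2-stratum containing that
point. A vertical gluing therefore loses $\psi_{\mathrm l}\psi_{\mathrm r}$, and a
horizontal gluing loses $\psi^2$ in the middle. These are exactly the surplus
factors split off in \eqref{eq:beta}, so $\beta$ respects $\circ$ and $\otimes_A$.
\end{proof}

\begin{lemma}
\label{lem:sphere}
One has $\zzca(S^3)=\mathscr D_{\CA}^{-1}$ and $\dim\zzca(S^2)\leqslant1$.
\end{lemma}

\begin{proof}
An equatorial 2-sphere is a skeleton of $S^3$. It has weight $\psi^4$, and each
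of the two balls has weight $\phi^2$. Ribbonising the sphere by a single loop
gives $\zzca(S^3)=\phi^4\tr_\CC(\psi^4)\,\mathscr D_\CC^{-1}=\mathscr D_{\CA}^{-1}$.

Let $G$ be the equator of $S^2$. Each vector in $\zzc(S^2,G)$ is, for a unique
$z\in\End_{AA}(A)$, the value $b(z)$ under $\langle-\rangle$ of a ball with $z$
inserted on its equatorial disc. Suppose that $\Psi_G\,b(z)=b(z)$.

Take the model of an edge in a ball. For $i\in\{0,1,2\}$, remove a small ball
centred on sheet $i$, and glue in the skeleton of $S^2\times[0,1]$ that defines
$\Psi_G$. The two 3-strata we cut into remain half-balls, so this gives three
skeleta of $S^2\times[0,1]$ which agree on the boundary. By
Theorem~\ref{thm:indep} they have the same value on $b(z)$. As $\Psi_G$ fixes
$b(z)$, the $i$-th value is that of the edge model with $z$ inserted on sheet
$i$. Hence the three actions of $z$ on $T$ coincide.

Since $\End_{AA}(A)$ is commutative, $z$ also commutes with $\psi$, and therefore
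with the crossings of the unit object. Thus $z\in\End_{\CA}(A)=\Bbbk$, and
$\im\Psi_G$ is at most one-dimensional.
\end{proof}

\subsection{Tube objects}

Let $K$ be a positive circle, or a positive arc ending on the boundary, in a
skeleton $S$. The sheets in which $K$ runs form a band around it. By positivity
this band has a \textsl{front} and a \textsl{back}, such that along $K$ every germ
of a 3-stratum in front precedes every germ at the back. Choose a thin tubular
neighbourhood $N=K\times D^2$ which meets $S$ in the band $K\times[-1,1]$ and, at
each crossing, in the front or back half of a meridian disc.

\begin{construction}
\label{constr:tube}
Let $Y$ be a left $A$-module in $\CC$. Delete the part of $S$ inside $N$. Add the
\textsl{wall} $K\times\partial D^2$, and a \textsl{fin} $K\times r$, where $r$ is
the radius from the centre of $D^2$ to its front point. In the local order, insert
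the germs inside $N$ between those in front and those at the back. Order the two
sides of the fin so that it acts on the core $K$ from the left. Label the core by
$Y$ and all other strata by $\A$. We call the result $S^K_Y$, see
Figure~\ref{fig:tube}.
\end{construction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
 \draw (-1.5,0)--(1.5,0);
 \fill (0,0) circle (2.5pt) node[above]{$K$};
 \node at (0,1.2) {\footnotesize back};
 \node at (0,-1.2) {\footnotesize front};
 \node at (2.6,0) {$\rightsquigarrow$};
 \begin{scope}[xshift=5.8cm]
  \draw (-2.1,0)--(-1.1,0) (1.1,0)--(2.1,0) (0,0)--(0,-1.1);
  \draw (0,0) circle (1.1);
  \fill (0,0) circle (2.5pt) node[above]{$Y$};
  \fill (-1.1,0) circle (1.8pt) node[above left]{$T$};
  \fill (1.1,0) circle (1.8pt) node[above right]{$T$};
  \fill (0,-1.1) circle (1.8pt) node[below]{$T$};
  \node at (0.3,-0.55) {\footnotesize fin};
 \end{scope}
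\end{tikzpicture}
\caption{Cross-sections of $S$ and of $S^K_Y$ between two crossings. At a
crossing, a further sheet ends on the outside of the front or back half of the
wall.}
\label{fig:tube}
\end{figure}

Away from the core, $S^K_Y$ has the local form of a skeleton. Its new edges lie on
three longitudes of the wall and on one half-meridian for each crossing, and its
new vertices are the points where these meet. The 3-strata outside $N$ are those
of $S$, slightly shrunk.

\begin{lemma}
\label{lem:tube}
For every left $A$-module $Y$ there is an object $Q(Y)\in\CA$ with the following
property. If $K$ is a positive circle in a skeleton $S$, coloured by $Q(Y)$, then
\begin{equation}
\label{eq:tube}
 \langle S,K\rangle=\langle S^K_Y\rangle\,.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The bimodule.} Between crossings, the tube consists of four parallel lines
joined by four inner strips, namely the fin and the three parts of the wall. After
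ribbonisation these strips contribute commuting projectors on the tensor product
of the four line labels (dualised according to orientation). Let $e$ be their
product and $Q=\im e$. The two outer sheets make $Q$ an $A$-$A$-bimodule.

The inclusion $\imath$ and the projection $\pi$ label 0-strata at which a tube
turns into a single $Q$-line. We call these \textsl{junctions}, and include in each
of them a factor $\phi^{-1}$, and a factor $\psi^{-1}$ on every inner strip. Then
$\langle-\rangle$ is unchanged by the following two moves:
\begin{enumerate}[(a)]
\item replace a piece of $Q$-line by a tube with a junction at each end;
\item replace a piece of tube by two junctions joined by a $Q$-line.
\end{enumerate}
Indeed, either move raises the total $\chis$ of each inner strip, and of the inside
of the tube, by two, and does not affect the other weights. The extra factors in
the junctions cancel this change. What remains is $\pi\imath=\id_Q$ and
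$\imath\pi=e$.

\emph{The crossings.} Take one of the four models of a crossing in a ball, apply
Construction~\ref{constr:tube} to its arc, and close the tube with a junction near
each end. The value of this ball lies in the state space of the link of a crossing
of a $Q$-line. So it equals the value of that crossing for a unique label. This
defines $\tau_1,\tau_2,\overline{\tau_1},\overline{\tau_2}$.

For any positive $Q$-labelled curve, replace each crossing by its defining ball
and join up the tubes using (b). If there is no crossing, use (a) first. This
proves \eqref{eq:tube} for circles. For arcs it proves the same identity, with the
tube closed by a junction near each end.

\emph{The axioms.} Let $S,K_1,K_2$ be as in \eqref{eq:T}. By what we have just
shown, it suffices to compare $S^{K_1}_Y$ and $S^{K_2}_Y$, each closed by
junctions. Take a slightly smaller ball which contains all crossings but no
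junction, and outside which the two agree. Remove from it an open tubular
neighbourhood of $K_j$ that is thinner than $N$, and call the remaining solid
torus $W_j$.

The stratification of $W_j$ is a skeleton. Its 3-strata outside $N$ are the
half-balls of the model $S$, and its 3-stratum inside $N$ is an interval times an
annulus cut open along the fin, which is again a half-ball. The framed isotopy from
$K_1$ to $K_2$ extends to the ball. It identifies $W_1$ with $W_2$, matching the
stratifications of their boundaries, and it identifies their complements as defect
bordisms. Theorem~\ref{thm:indep}, for a solid torus without a graph, gives
$\langle W_1\rangle=\langle W_2\rangle$. Gluing the complements back in yields
\eqref{eq:T}. So $Q$ with these crossings is an object $Q(Y)$ of $\CA$.
\end{proof}

\subsection{Solid tori}

\begin{lemma}
\label{lem:torus}
The vector $\zzca(V')$ lies in the span of the vectors $\zzca(V_i)$,
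$i\in\Irr_{\CA}$.
\end{lemma}

\begin{proof}
The integers attached to bordisms only rescale vectors, so we ignore them. The
solid torus $V$ has a skeleton $S$ which contains the core $K$ as a positive
circle: take the annulus $S^1\times[-1,1]$, together with the front half of one
meridian disc and the back half of another.

Apply Construction~\ref{constr:tube}, and remove the interior of a tubular
neighbourhood $U$ of $K$ that is thinner than $N$. This leaves a defect bordism
$C\colon\partial U\lra\TT$, which does not depend on $Y$. The only defect on
$\partial U$ is the circle in which it meets the fin, and this circle is parallel
to $\ell$. We can fill in $\partial U$ in two ways.
\begin{itemize}
\item Let $U_Y$ be $U$ with its part of the fin and the $Y$-labelled core. Then
$C\circ U_Y=S^K_Y$, so Lemma~\ref{lem:tube} gives
$\langle C\rangle\langle U_Y\rangle=\zzca(V_{Q(Y)})$.
\item Let $U'$ be the solid torus in which the circle bounds an $A$-labelled
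meridian disc. Then $C\circ U'$ is the manifold $V'$. Inside the wall there is now
an open solid torus cut along a meridian disc, that is, an open ball. So $C\circ U'$
is stratified by a skeleton, and $\langle C\rangle\langle U'\rangle=\zzca(V')$.
\end{itemize}
By Lemma~\ref{lem:skein}, each $\zzca(V_{Q(Y)})$ is a sum of vectors $\zzca(V_i)$.
It therefore suffices to show that $\langle U'\rangle$ lies in the span of the
$\langle U_Y\rangle$.

All weights of $U_Y$ are trivial, while those of $U'$ are the scalar $\phi^2$ and
an insertion $\psi^2$ on the disc. Ribbonise the disc by an $A$-loop parallel to
its boundary, joined to the boundary by one $A$-ribbon which carries $\psi^2$. This
graph lies in a collar of $\partial U'$, and the rest of $U'$ is a solid torus
without a graph. By Property~\ref{prop:RT} for $\CC$, under $\zrt{\CC}$ we may
replace that solid torus by a linear combination of copies of $U$ with core
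coloured by $c\in\Irr_\CC$.

In each term the $A$-loop is parallel to the core, and the two together form one
ribbon coloured by the free module $A\otimes c$. So the term is a ribbonisation of
$U_{A\otimes c}$ with $\psi^2$ inserted on the fin. As $A$ is separable,
$A\otimes c$ is a direct sum of simple modules $Y$, and $\psi^2$ acts on each of
them by a scalar. Hence each term is a linear combination of the
$\langle U_Y\rangle$.
\end{proof}

All three conditions now hold for $\zzca$, and Theorem~\ref{thm:main} is proved.

\begin{remark}
The anomaly of a Reshetikhin--Turaev theory is its value on $(\varnothing,1)$, and
on this bordism $\zzca$ agrees with $\zrt{\CC}$. So $(\CC,\mathscr D_\CC)$ and
$(\CA,\mathscr D_{\CA})$ have the same anomaly. This equality is a step of the
proof in \cite{CMRSS2}; here it is a consequence of the theorem.
\end{remark}

\end{document}
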